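# A short proof that Max-CSP is tractable for bounded point-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carbonnel, Romero and Živný proved that Max-CSP can be solved in polynomial time when a point decomposition of bounded width is given. We give a short, self-contained proof using a different algorithm, which discards rows of the constraint tables and splits the remaining rows into connected components. The proof needs neither the decomposability axiom nor an algorithm for chordal graphs. It also shows that a point decomposition of any size can be replaced by one small integer for each variable–constraint incidence.

## 1. Introduction

A *Max-CSP instance* $I$ consists of a finite set of variables, a finite nonempty domain $D$, and constraints $f_e:D^e\to\mathbb Q_{\ge0}$ for $e\in H$. Here $H$, the *hypergraph* of $I$, is a set of nonempty sets of variables, called *edges* or *scopes*. Each $f_e$ is given by the table of its nonzero values. The task is to compute
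$$\operatorname{opt}(I)=\max_\sigma\sum_{e\in H}f_e(\sigma|_e),$$
where $\sigma$ ranges over all assignments. We write $\|\cdot\|$ for encoding size and $V(E)$ for the union of a set $E$ of edges.

We reprove the following result. Point decompositions are recalled in Section 2.

**Theorem 1** (Carbonnel, Romero and Živný [6, Theorem 12]). *Fix $k\ge1$. Given a Max-CSP instance $I$ and a point decomposition $P$ of its hypergraph of width at most $k$, one can compute $\operatorname{opt}(I)$ in time polynomial in $\|I\|$ and $\|P\|$.*

### Previous work

Theorem 1 unifies two earlier tractable cases: β-acyclic hypergraphs, due to Brault-Baron, Capelli and Mengel [3], and bounded incidence MIM-width, due to Sæther, Telle and Vatshelle [11]. Later extensions of β-acyclicity, for satisfiability and queries with negation, are based on elimination orders of the variables [5, 9, 10].

To my knowledge, the proof in [6] is the only previous proof of Theorem 1. It optimises over "partial realisations" of an auxiliary digraph and their consistent assignments. A decomposability axiom allows partial realisations to be glued, with correction terms for constraints counted twice. The same axiom shows that the choice of what to glue is a maximum-weight independent set problem in a chordal graph. Frank's algorithm [8] then solves one such problem for each table entry.

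### What is new

Our proof uses none of this machinery and invokes no outside theorem. From the decomposition it keeps only an order in which the variables of each edge are revealed.

**Definition.** A *filtration* of $H$ of length $n$ gives each edge $e$ a chain
$$\emptyset=e^0\subseteq e^1\subseteq\dots\subseteq e^n=e.$$
For $E\subseteq H$, put $E^t=\bigcup_{e\in E}e^t$. Link two edges of $E$ if they share a variable outside $E^t$, and call the resulting connected classes the *$t$-components* of $E$.

The filtration has *width at most $k$* if, for all $E\subseteq H$ and $0\le t\le n$, each of the following sets is contained in $F^t$ for some $F\subseteq E$ with $|F|\le k$ (where $F$ may depend on the set):

* **(F1)** the set $E^t\setminus E^{t-1}$, when $t\ge1$;
* **(F2)** the set $V(C)\cap E^t$, for each $t$-component $C$ of $E$.

**Theorem 2.** *Given $k$, a Max-CSP instance $I$, and a filtration of its hypergraph of length $n$ and width at most $k$, one can find an optimal assignment in time $\|I\|^{2k}(\|I\|+n)^{O(1)}$.*

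Section 2 turns a point decomposition into a filtration without increasing the width. Sections 3 and 4 prove Theorem 2, and with it Theorem 1. Section 5, which is not needed for either theorem, derives the β-acyclic and MIM-width cases directly.

Several ingredients are familiar. The conflict graph is the standard one of [7]. Branching with cached components comes from model counting [2], and was used for β-acyclicity and its extensions in [4, 5]. Guessing the part of a solution that is visible across a cut is central to [11]. The analysis follows one optimal solution through a polynomial family of sets, in the spirit of the container method [1]. The new step is Lemma 4, which shows that the components needed along the way can each be found from $k$ table rows.

## 2. From point decompositions to filtrations

We recall the definition from [6]. A *point* is a pair $(v,e)$ with $v\in e\in H$. A point decomposition consists of a rooted tree $T$, a set $B_t$ of points for each node $t$, and a digraph $A$. For $E\subseteq H$, write
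$$S_t(E)=\{v:(v,e)\in B_t\text{ for some }e\in E\}.$$
The vertices of $A$ are the pairs $(t,S_t(E))$. Every arc goes from a pair at a node to a pair at a proper ancestor of that node.

A *realisation* is an induced subgraph of $A$ that has at most one pair at each node and a unique sink, located at the root. It defines a tree on the nodes it uses: the parent of $t$ is the nearest ancestor whose pair receives an arc from the pair at $t$. The axioms are as follows.

1. For each edge $e$, some $B_t$ contains all points $(v,e)$ with $v\in e$.
2. For each $E\subseteq H$, the pairs $(t,S_t(E))$ induce a realisation, once the connected components consisting only of non-root pairs $(t,\emptyset)$ are deleted.
3. In the tree of any realisation, the nodes whose pair contains a given variable are connected.
4. $A$ is *decomposable*. We omit this definition because we never use it.

The *width* is at most $k$ if every $S_t(E)$ equals $S_t(F)$ for some $F\subseteq E$ with $|F|\le k$.

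Number the nodes of $T$ as $1,\dots,n$, with ancestors before descendants. We use only three facts about the sequence $B_1,\dots,B_n$.

* **(P1)** For each edge $e$, some $B_{h(e)}$ contains all points $(v,e)$ with $v\in e$.
* **(P2)** For each $E\subseteq H$, there is a rooted tree $T_E$ on $\{1,\dots,n\}$ in which parents precede children and each set $\{t:v\in S_t(E)\}$ is connected or empty.
* **(P3)** Every $S_t(E)$ equals $S_t(F)$ for some $F\subseteq E$ with $|F|\le k$.

Facts (P1) and (P3) restate axiom 1 and the width bound. For (P2), take the tree of the realisation in axiom 2 and apply axiom 3. Any node missing from that tree has $S_t(E)=\emptyset$, and we attach it to the root.

**Lemma 3.** *If (P1)–(P3) hold, then*
$$e^t=\{v:(v,e)\in B_1\cup\dots\cup B_t\}$$
*defines a filtration of width at most $k$.*

*Proof.* We have $e^n=e$ by (P1). There is nothing to cover at $t=0$, so fix $E$ and $t\ge1$. Note that $E^t=S_1(E)\cup\dots\cup S_t(E)$. By (P3), it suffices to place each set in (F1) and (F2) inside some $S_p(E)$ with $p\le t$. For (F1), take $p=t$.

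For (F2), delete from $T_E$ all tree edges with both ends in $\{1,\dots,t\}$. Since parents precede children, each remaining subtree contains exactly one node $\le t$.

Suppose $e,f\in E$ share a variable outside $E^t$. By (P2), the path from $h(e)$ to $h(f)$ avoids all nodes $\le t$. Hence, for a $t$-component $C$, the nodes $h(e)$ with $e\in C$ all lie in one subtree. Let $p$ be the node $\le t$ of that subtree.

A variable of $V(C)\cap E^t$ occurs both at a node of this subtree and at a node $\le t$. The path between these two nodes contains $p$, so the variable lies in $S_p(E)$. ∎

This filtration is computable in polynomial time from $P$. Thus Theorem 2 implies Theorem 1.

## 3. The algorithm

### Rows and conflicts

We regard partial assignments as sets of variable–value pairs. A *row* is an assignment $r:e\to D$ with $e\in H$ and $f_e(r)>0$. Its *scope* is $e$ and its *weight* is $w(r)=f_e(r)$. Let $R$ be the set of all rows, and let $G$ be the graph on $R$ in which two rows are adjacent if they give different values to some variable.

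A set of rows is independent in $G$ exactly when one assignment extends all of them. The value of an assignment is the total weight of the rows it extends. Since weights are positive, it suffices to find a maximum-weight independent set of $G$. By a *component* of a set $U\subseteq R$ we mean the vertex set of a connected component of $G[U]$.

For a row $r$ with scope $e$, let $r^t$ be its restriction to $e^t$. For $U\subseteq R$, put $U^t=\bigcup_{r\in U}r^t$. For any set $\alpha$ of variable–value pairs, let $\alpha[r]$ consist of the pairs of $\alpha$ whose variable is in the scope of $r$. Define
$$L_t(\alpha)=\{r\in R:\ r^t\subseteq\alpha[r]\subseteq r\}.$$
In words, a row survives if $\alpha$ confirms its revealed part and contradicts none of it. Whether $r\in L_t(\alpha)$ depends on $\alpha$ only through $\alpha[r]$.

### Moves

For every $0\le t<n$, all sets $Y,Z\subseteq R$ of size at most $k$, and every component $K$ of $L_t(Y^t)$, list the pair
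$$\bigl(K,\ K\cap L_{t+1}(Y^t\cup Z^{t+1})\bigr).\tag{1}$$
We call these pairs *moves*.

### The recursion

For $U\subseteq R$, define $J_t(U)$ as follows.

* $J_n(U)$ is $U$ if $U$ is independent, and is $\emptyset$ otherwise.
* For $t<n$ and each component $K$ of $U$, choose a heaviest set $J_{t+1}(W)$ over all moves $(K,W)$. Choose $\emptyset$ if there is no such move. Let $J_t(U)$ be the union of the chosen sets.

The algorithm outputs $J_0(R)$.

Every move $(K,W)$ has $W\subseteq K$, and no edge of $G$ joins two components of $U$. So, by downward induction on $t$, the set $J_t(U)$ is always an independent subset of $U$.

There are at most $n|R|(|R|+1)^{2k}$ moves. We need $J_t(U)$ only when $U$ is $R$ or the second entry of a move. Group the moves by their first entry. For $t=n-1,\dots,0$, one pass over the moves finds the best choice for every $K$. Each required $J_t(U)$ then takes one computation of components and at most $|R|$ look-ups. The total time is $\|I\|^{2k}(\|I\|+n)^{O(1)}$.

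## 4. The output is optimal

**Lemma 4.** *There are sets $R=U_0\supseteq U_1\supseteq\dots\supseteq U_n$ such that $U_n$ is independent of weight $\operatorname{opt}(I)$, and $(K,K\cap U_{t+1})$ is a move for every $t<n$ and every component $K$ of $U_t$.*

*Proof.* Let $U_n$ be the set of rows extended by some fixed optimal assignment, and let $\alpha_n$ be their union. Then $U_n=L_n(\alpha_n)$. For $t=n-1,\dots,0$, put
$$\alpha_t=(U_{t+1})^t,\qquad U_t=L_t(\alpha_t).$$
Every $r\in U_{t+1}$ satisfies $r^t\subseteq r^{t+1}\subseteq\alpha_{t+1}$. Thus $\alpha_t\subseteq\alpha_{t+1}$, and each $\alpha_t$ is a partial assignment. Such a row also satisfies
$$r^t\subseteq\alpha_t[r]\subseteq\alpha_{t+1}[r]\subseteq r,$$
so $U_{t+1}\subseteq U_t$. It follows that $\alpha_t=(U_{t+1})^t\subseteq(U_t)^t\subseteq\alpha_t$, and hence
$$\alpha_t=(U_t)^t.\tag{2}$$
Equation (2) holds for $t=n$ as well. Since $\alpha_0=\emptyset$, we have $U_0=R$.

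Now fix $t<n$ and a component $K$ of $U_t$. We find sets $Y$ and $Z$ for which (1) is the required pair.

*Choice of $Z$.* Let $E'$ be the set of scopes of rows in $U_{t+1}$. The domain of $\alpha_t$ is $(E')^t$, and by (2) the domain of $\alpha_{t+1}$ is $(E')^{t+1}$. Apply (F1) to $E'$ at step $t+1$, and pick one row of $U_{t+1}$ for each edge it provides. This gives a set $Z$ of at most $k$ rows with
$$\alpha_{t+1}=\alpha_t\cup Z^{t+1}.\tag{3}$$

*Choice of $Y$.* Let $M=\{r\in R:r^t\subseteq\alpha_t\}$, and let $E$ be the set of scopes of rows in $M$. Since $U_t\subseteq M$, equation (2) gives $M^t=\alpha_t$. So $\alpha_t$ has domain $E^t$.

Rows of $U_t$ agree with $\alpha_t$, so two of them can conflict only at a variable outside $E^t$. The scopes of the rows in $K$ therefore lie in a single $t$-component $C$ of $E$. Apply (F2) to $C$, and pick one row of $M$ for each edge it provides. This gives a set $Y$ of at most $k$ rows such that $Y^t\subseteq\alpha_t$ and $Y^t$ assigns every variable of $V(C)\cap E^t$. Consequently
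$$Y^t[r]=\alpha_t[r]\quad\text{for every row $r$ with scope in $C$.}\tag{4}$$

*$K$ is a component of $L_t(Y^t)$.* By (4), the connected set $K$ is contained in $L_t(Y^t)$. Suppose that $s\in L_t(Y^t)$ conflicts with $r\in K$ at a variable $v$. We must show that $s\in K$.

Both rows agree with $Y^t$, so $Y^t$ does not assign $v$. By (4) applied to $r$, neither does $\alpha_t$, and so $v\notin E^t$. Also $s\in M$, because $s^t\subseteq Y^t\subseteq\alpha_t$. Hence the scope of $s$ lies in $C$. Now (4) applied to $s$ gives $s\in L_t(\alpha_t)=U_t$. As $s$ is adjacent to $r$, we conclude that $s\in K$.

*The second entry.* By (3) and (4), every $r\in K$ satisfies $\alpha_{t+1}[r]=(Y^t\cup Z^{t+1})[r]$. Therefore
$$K\cap U_{t+1}=K\cap L_{t+1}(Y^t\cup Z^{t+1}),$$
and $(K,K\cap U_{t+1})$ is a move. ∎

*Proof of Theorem 2.* Take the sets $U_t$ from Lemma 4. We show by downward induction on $t$ that
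$$w(J_t(U))\ge w(U\cap U_n)\quad\text{whenever $U$ is a union of components of $U_t$.}$$
For $t=n$, the set $U$ is independent, so $J_n(U)=U$.

For $t<n$, let $K$ be a component of $U$, and hence of $U_t$. Put $W=K\cap U_{t+1}$. Then $(K,W)$ is a move. Moreover, $W$ is a union of components of $U_{t+1}$, because no edge of $G$ joins $K$ to $U_t\setminus K$. So the set chosen for $K$ has weight at least
$$w(J_{t+1}(W))\ge w(W\cap U_n)=w(K\cap U_n).$$
Summing over $K$ completes the induction.

With $t=0$ and $U=R$, we find that the independent set $J_0(R)$ has weight at least $\operatorname{opt}(I)$. Any assignment extending its rows is therefore optimal. The running time was bounded in Section 3. ∎

Together with Lemma 3, this proves Theorem 1.

## 5. Consequences

### Small descriptions

The authors of [6] ask whether point decompositions of bounded width can be assumed to have polynomial size. We do not settle that question, but the information our algorithm needs is always small.

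**Corollary 5.** *If $H$ has a point decomposition of width at most $k$, of any size, then it has a filtration of width at most $k$ and length at most $\sum_{e\in H}|e|$. Given this filtration, every instance $I$ with hypergraph $H$ can be solved in time $\|I\|^{2k+O(1)}$.*

*Proof.* Apply Lemma 3 and delete every step at which no set $e^t$ changes. This preserves (F1) and (F2). Each remaining step reveals a new point, which bounds the length. Now apply Theorem 2. ∎

Such a filtration is specified by one integer per point, namely the step at which that point is revealed. As in [6], the structure is supplied with the input. We do not claim to compute it from $H$ in general.

### β-acyclic hypergraphs have width 1

A hypergraph is β-acyclic exactly when its variables have an order $x_1,\dots,x_n$ with the following property. Writing $X_t=\{x_1,\dots,x_t\}$, the sets $e\cap X_t$ with $x_t\in e$ form a chain under inclusion, for each $t$. This is the reverse of a β-elimination order, and it can be found in polynomial time (see [3]).

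Put $e^t=e\cap X_t$. Condition (F1) holds with $k=1$, since $E^t\setminus E^{t-1}\subseteq\{x_t\}$. For (F2), we show by downward induction that every $t$-component $C$ of $E$ has an edge containing $V(C)\cap X_t$. (Compare [4, Theorem 3].)

For $t=n$, each component is a single edge. For $t<n$, either $C$ is a $(t+1)$-component and induction applies, or $C$ is the union of the $(t+1)$-components $C_i$ with $x_{t+1}\in V(C_i)$. In the second case, induction gives edges $g_i\in C_i$ containing $V(C_i)\cap X_{t+1}$. All of them contain $x_{t+1}$, so the sets $g_i\cap X_{t+1}$ form a chain. An edge giving the largest of these sets contains $V(C)\cap X_t$.

### Incidence MIM-width $k$ gives width at most $2k$

A branch decomposition of the incidence graph is a rooted binary tree $T$ whose leaves are the variables and the edges of $H$. For a node $u$, let $Q_u$ be the set of points $(v,e)$ such that exactly one of the leaves $v,e$ is in the subtree rooted at $u$. The decomposition has MIM-width at most $k$ if no $Q_u$, viewed as a bipartite graph, has an induced matching of size $k+1$.

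As in [6], let $B_t$ consist of the points $(v,e)$ whose path from $v$ to $e$ in $T$ contains $t$. Number the nodes with ancestors first. Then (P1) holds at the leaf $e$. Property (P2) holds with $T_E=T$, since $\{t:v\in S_t(E)\}$ is a union of paths starting at the leaf $v$.

Each $B_t$ is a union of at most two sets $Q_u$: those of the children of $t$, or $Q_t$ itself if $t$ is a leaf. Given $E$ and $u$, choose a minimal $F\subseteq E$ that has the same neighbourhood as $E$ in $Q_u$. By minimality, each member of $F$ has a neighbour shared with no other member. These pairs form an induced matching, so $|F|\le k$. Thus (P3) holds with $2k$ in place of $k$, and Lemma 3 applies.

Theorem 2 therefore recovers both tractable cases that motivated point-width.
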